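\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Fe}{F_{\rm el}}
\newcommand{\Fp}{F_{\rm pl}}
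\newcommand{\weakly}{\rightharpoonup}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\title[Bending in single-slip plasticity]{Bending theories for thin strips in single-slip crystal plasticity and the sharp cost of a kink}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive by $\Gamma$-convergence the bending energy of a planar strip of thickness $2h$ in finite single-slip plasticity with linear hardening. For rigid elasticity and oblique slip, bending costs energy of order $h^3$, and the limit is Euler's elastica. For slip along the strip the order is $h^2$, and the limit is four times the total curvature. A hardening crystal thus becomes a perfectly plastic beam with hinges. A small elastic compliance or misalignment connects the two theories through an explicit moment--curvature law. The key step is a sharp lower bound for the energy of a kink, valid at every thickness and without injectivity. For slip across the strip, we find the limit on curves without corners and show that corners are strictly cheaper.
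\end{abstract}

\maketitle

\section{Introduction}

Crystals deform plastically by glide along a few slip systems. In the variational theory at finite strains \cite{CHM02,OrR99}, one writes $\nabla v=\Fe\Fp$ and minimizes, in each time step, the sum of an elastic and a plastic energy. With one active slip system, $\Fp=\Id+\gamma s\otimes m$, where $s$ is the slip direction, $m=s^\perp$, and $\gamma$ is the amount of slip. The resulting energies are not quasiconvex. For rigid elasticity they were relaxed by Conti and Theil \cite{CoT05} and, with linear hardening, by Conti \cite{Con06}. Conti, Dolzmann and Kreisbeck \cite{CDK11} obtained the latter relaxation as a limit of elastically stiff models. The role of the slip direction in layered composites was analyzed in \cite{ChK17}.

Engl, Kr\"omer and Kru\v{z}\'ik \cite{EKK} studied this model on a strip of thickness $2h$. They computed the $\Gamma$-limit of the energy at order $h$ and found that it vanishes on all $1$-Lipschitz curves. Their recovery sequences bend the strip by piecewise affine kinks, and they proved that smooth deformations cannot replace these kinks if $s$ is parallel to the strip. This leaves open how much bending costs and which shapes it selects. In nonlinear elasticity, such questions are answered by the bending theories of \cite{FJM02,MoM03}. In finite plasticity, plate and rod theories have been derived in regimes where the constitutive law linearizes \cite{Dav14,NeR24}. Scaling laws for the bending of delaminating layers are given in \cite{DCO21}.

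In this article we determine the bending theory for the model of \cite{EKK}. The most interesting case is slip along the strip, where linearization gives the wrong answer. The fibers parallel to $s$ cannot be stretched, but fine bands with slip $\pm\gamma$ shorten them by about $\gamma^2/2$ at the cost $\gamma^2$. The effective energy is therefore \emph{linear} in the compression, and curvature can concentrate in corners. At a corner the strains are of order one, and the optimal energy is that of a fully nonlinear two-dimensional problem. We solve this problem exactly.

\subsection{Setup of the problem and main results}

Let $\Omega_h=(0,L)\times(-h,h)$ and $\Omega=\Omega_1$. For $s\in\Scal^1$, $m=s^\perp$ and $\eps\in(0,1]$, set
\[
W_{\eps,s}(F)=\min_{\gamma\in\R}\Big(\frac1\eps\dist^2\big(F(\Id-\gamma s\otimes m),\SO(2)\big)+\gamma^2\Big).
\]
Rigid elasticity corresponds to $\eps=0$: we put $W_{0,s}(F)=\gamma^2=|Fm|^2-1$ on
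\[
\Mcal_s=\{R(\Id+\gamma s\otimes m):R\in\SO(2),\ \gamma\in\R\},
\]
and $W_{0,s}=\infty$ elsewhere. These are the soft and the hard model of \cite{EKK}. We allow both parameters to depend on $h$, always with $\eps_h\to0$, and consider
\[
\Ecal_h(v)=\int_{\Omega_h}W_h(\nabla v)\dd y,\qquad W_h=W_{\eps_h,s_h},\quad v\in W^{1,1}(\Omega_h;\R^2).
\]
Through $u(x)=v(x_1,hx_2)$ we regard $\Ecal_h$ as a functional of $u$, extended by $\infty$ to $L^1(\Omega;\R^2)$. All $\Gamma$-limits refer to the $L^1$-topology. They are governed by the \emph{axial compliance}
\[
\mu_h=\eps_h+(s_h\cdot e_1)^2(s_h\cdot e_2)^2 .
\]

The limit deformations belong to
\[
\Bcal=\{u\in W^{1,1}(\Omega;\R^2):\partial_2u=0,\ u'\in BV((0,L);\Scal^1)\}.
\]
For $u\in\Bcal$ write $u'=(\cos\theta,\sin\theta)$, where $\theta\in BV(0,L)$ has jumps in $[-\pi,\pi]$, and split $D\theta=\theta'\Lcal^1+D^s\theta$. For $\lambda\in[0,\infty)$ define
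\[
\Ical_\lambda(u)=\int_0^Lf_\lambda(\theta')\dd x_1+4|D^s\theta|((0,L)),\qquad
f_\lambda(\kappa)=\begin{cases}\dfrac{2\kappa^2}{3\lambda}&\text{if }|\kappa|<\lambda,\\[2mm]
4|\kappa|-\frac{16}3\sqrt{\lambda|\kappa|}+2\lambda&\text{if }|\kappa|\ge\lambda,\end{cases}
\]
and $\Ical_\lambda=\infty$ outside $\Bcal$. In particular, $\Ical_0(u)=4|D\theta|((0,L))$ is four times the total curvature of $u$. Finally, let $f_\infty(\kappa)=\frac23\kappa^2$. We put $\Ical_\infty(u)=\int_0^Lf_\infty(\theta')\dd x_1$ if $u\in\Bcal$ and $\theta\in W^{1,2}(0,L)$, and $\Ical_\infty(u)=\infty$ otherwise.

\begin{theorem}\label{theo:main}
Let $\eps_h\to0$ and $\mu_h/h\to\lambda\in[0,\infty]$ as $h\to0$.

a) If $\lambda=\infty$, then $\mu_hh^{-3}\Ecal_h$ $\Gamma$-converges to $\Ical_\infty$.

b) If $\lambda<\infty$ and $s_h\to\pm e_1$, then $h^{-2}\Ecal_h$ $\Gamma$-converges to $\Ical_\lambda$.

In both cases, every sequence $(u_h)_h$ with zero mean and bounded scaled energy has a subsequence converging in $W^{1,1}(\Omega;\R^2)$ to some $u\in\Bcal$.
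\end{theorem}

The cost of corners in b) comes from the following inequality, in which $\angle(a,b)\in[0,\pi]$ denotes the angle between two vectors.

\begin{theorem}[Kink inequality]\label{theo:kink}
Let $h,L>0$, and let $v\in W^{1,2}(\Omega_h;\R^2)$ satisfy $\det\nabla v=1$ and $|\partial_1v|\le1$ a.e. Suppose that the traces $v(0,\cdot)$ and $v(L,\cdot)$ are affine with derivatives $n_-,n_+\in\Scal^1$. Then
\[
\int_{\Omega_h}\big(|\partial_2v|^2-1\big)\dd y\ \ge\ 4h^2\,\angle(n_-,n_+).
\]
\end{theorem}

For a fixed slip direction, the only case not covered by Theorem~\ref{theo:main} is $s=\pm e_2$ with $\lambda<\infty$. There the corners behave differently. We write $D^c\theta$ for the Cantor part of $D\theta$.

\begin{theorem}\label{theo:transversal}
Let $s_h=\pm e_2$ and $\eps_h/h\to\lambda<\infty$. The compactness statement of Theorem~\ref{theo:main} holds for $h^{-2}\Ecal_h$, and for $u\in\Bcal$,
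\[
\int_0^Lf_\lambda(\theta')\dd x_1+4|D^c\theta|((0,L))\le\Gamma\text{-}\liminf_{h\to0}\frac{\Ecal_h}{h^2}(u)\le\Gamma\text{-}\limsup_{h\to0}\frac{\Ecal_h}{h^2}(u)\le\Ical_\lambda(u).
\]
Hence the $\Gamma$-limit equals $\Ical_\lambda(u)$ if $u'$ is continuous. The last inequality is strict if $u$ consists of two segments that form a corner.
\end{theorem}

As an application, we solve asymptotically the compression problem of \cite[Section 3.3]{EKK}.

\begin{corollary}\label{cor:compression}
Let $\eps_h=0$, $s_h=\pm e_1$ and $\ell\in(0,1)$. Then
\[
\inf\big\{\Ecal_h(v):|v(L,\cdot)-v(0,\cdot)|\le\ell L\big\}=\big(8\arccos\ell+o(1)\big)h^2 .
\]
Admissible deformations that attain the infimum up to $o(h^2)$ converge, after rescaling and up to translations and subsequences, to two segments of length $L/2$ joined by one corner.
\end{corollary}

\begin{remark}
a) For rigid elasticity and $s=(\cos\alpha,\sin\alpha)$ with $\sin2\alpha\ne0$, the bending energy is $\frac{8h^3}{3\sin^22\alpha}\int|\theta'|^2$ to leading order. The transition to $\Ical_0$ occurs at $\alpha\sim\sqrt h$, or at $\eps\sim h$. Beyond yield, the bending moment is $f_\lambda'(\kappa)=4-\frac83\sqrt{\lambda/\kappa}$. This is the classical engineering law for a beam that is elastic in tension and yields in compression, as used for timber.

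b) The constant in Theorem~\ref{theo:kink} is sharp for every angle as $L/h\to\infty$. The kink of \cite[Lemma 2.6, Figure 2]{EKK} with half-opening $\ffi$ has energy $16h^2\tan^3\ffi$ and turns the strip by $4\ffi-2\arctan(2\tan\ffi)=4\ffi^3+O(\ffi^5)$. One can concatenate many such kinks.

c) By \cite[Proposition 3.3]{EKK}, smooth competitors in Corollary~\ref{cor:compression} have energy at least $ch$. In contrast, our recovery sequences for Theorem~\ref{theo:main}\,a) are smooth. There is thus no such Lavrentiev gap in the bending limit for oblique slip.

d) We do not determine the exact cost of a corner for $s=\pm e_2$.
\end{remark}

Section~\ref{sec:prelim} collects the tools, including a local inequality between curvature and energy. We prove Theorem~\ref{theo:kink} in Section~\ref{sec:kink} and the $\Gamma$-convergence statements in Section~\ref{sec:gamma}. Section~\ref{sec:corners} treats corners for $s=\pm e_2$ and the compressed strip.

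\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $R_\theta$ for the rotation by $\theta$, $a^\perp=R_{\pi/2}a$, $a\times b=a^\perp\cdot b$, and
\[
\Ncal_s=\{F\in\R^{2\times2}:\det F=1,\ |Fs|\le1\}.
\]
We often drop the index $h$ from $\eps,\mu,s,m$. Then $s_i,m_i$ are components, so that $s_1m_1=-s_2m_2$ and $\mu=\eps+(s_1m_1)^2$. If $\eps=0$, elastic strains vanish and the corresponding terms divided by $\eps$ are omitted. Subsequences are not relabeled.

We call the settings of Theorem~\ref{theo:main}\,a), Theorem~\ref{theo:main}\,b) and Theorem~\ref{theo:transversal} the regimes (E), (L) and (T), for elastica, longitudinal and transversal. Put
\[
(\vartheta_h,\lambda_*)=(h/\mu_h,1)\ \text{ in (E)},\qquad(\vartheta_h,\lambda_*)=(1,\lambda)\ \text{ in (L) and (T)}.
\]
The scaled energy is always $\Ecal_h/(h^2\vartheta_h)$. The set $\Sigma$ of \emph{stress profiles} consists of all $\sigma\in C_c^\infty(-1,1)$ with
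\[
\int\sigma\dd t=0,\qquad M_\sigma:=-\int t\sigma\dd t\ne0,\qquad\sigma\ge-2\text{ in (L)},\qquad\sigma\le2\text{ in (T)}.
\]

\subsection{Tools and basic observations}

We use four known results. Let $U$ be a rectangle.
\begin{itemize}
\item[(K1)] \cite[Theorem 3.1]{FJM02} For $w\in W^{1,2}(U;\R^2)$ there is $R\in\SO(2)$ with $\|\nabla w-R\|_{L^2}\le C\|\dist(\nabla w,\SO(2))\|_{L^2}$.
\item[(K2)] \cite[Proposition A.1]{FJM02} For $V\in W^{1,1}(U;\R^2)$ and $\Lambda>0$ there is a $C\Lambda$-Lipschitz map $w$ with $|\{w\ne V\}|\le\frac C\Lambda\int_{\{|\nabla V|>\Lambda\}}|\nabla V|$.
\item[(K3)] \cite[Corollary 1.4]{MuS99}, with the hull computed in \cite{BaJ92}: If $\det F=1$, $|Fs|<1$ and $|Fm|^2<1+\gamma^2$, then on every bounded open set there is a Lipschitz map with boundary values $Fx$ and gradient in $\SO(2)(\Id\pm\gamma s\otimes m)$ a.e.
\item[(K4)] \cite[Section 6]{MuS99} Every $v\in C^\infty(\overline U;\R^2)$ with $\det\nabla v=1$ is a $W^{1,\infty}$-limit of countably piecewise affine maps with determinant one.
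\end{itemize}

The first lemma is a version of the upper bound in \cite{Con06} that allows for an elastic strain.

\begin{lemma}\label{lem:relax}
Let $v\in C^\infty(\overline U;\R^2)$ and $\nabla v=\Fe\Fp$ with continuous fields on $\overline U$ such that $\det\Fp=1$ and $|\Fp s|<1$. If $\eps=0$, assume $\Fe\in\SO(2)$. Then there are Lipschitz maps $v_j\to v$ uniformly with
\[
\limsup_{j\to\infty}\int_UW_{\eps,s}(\nabla v_j)\le\int_U\Big(\frac1\eps\dist^2(\Fe,\SO(2))+|\Fp m|^2-1\Big).
\]
\end{lemma}

\begin{proof}
Approximate $v$ in $W^{1,\infty}$ by piecewise affine maps with pieces of small diameter, using (K4) if $\eps=0$. On each piece, freeze $\Fp$ if $\eps>0$ and $\Fe$ if $\eps=0$. This factors the gradient as $G_{\rm el}G_{\rm pl}$, with constant matrices that are uniformly close to $\Fe,\Fp$ and satisfy the same conditions. Replace $G_{\rm el}G_{\rm pl}x$ by $G_{\rm el}\phi(x)$, where $\phi$ is given by (K3) for $F=G_{\rm pl}$ and $\gamma^2$ slightly above $|G_{\rm pl}m|^2-1$. The new energy density is at most $\frac1\eps\dist^2(G_{\rm el},\SO(2))+\gamma^2$. The modification is uniformly small because the Lipschitz constants stay bounded.
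\end{proof}

For $\eps>0$, the density $W_{\eps,s}$ is only linearly coercive. A truncation removes this difficulty.

\begin{lemma}\label{lem:trunc}
There are $C>0$ and a bounded function $\omega$ on $[0,1]$ with $\omega(\eps)\to\omega(0)=0$ as $\eps\to0$, both depending only on $U$, with the following property. Let $\Wcal=\int_UW_{\eps,s}(\nabla V)<\infty$. Then there exist $w\in W^{1,2}(U;\R^2)$ and measurable fields $P\in\SO(2)$, $E\in\R^{2\times2}$, $\gamma\in\R$, $r\ge0$ with
\[
\tfrac1\eps|E|^2+\gamma^2\le W_{\eps,s}(\nabla V),\qquad\int_Ur\le\omega(\eps)\Wcal,
\]
such that a.e.\ in $U$
\begin{gather}
|\nabla w-\nabla V|+|\nabla w-P(\Id+E+\gamma s\otimes m)|+|\det\nabla w-1-\tr E|\le r,\label{trunc1}\\
|\partial_iw|^2-1\le2E_{ii}+2s_im_i\gamma+m_i^2\gamma^2+r,\qquad i=1,2.\label{trunc2}
\end{gather}
Moreover, $\|\nabla w-R\|_{L^2}^2\le C\Wcal$ for some $R\in\SO(2)$.
\end{lemma}

\begin{proof}
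A measurable choice of minimizers gives $\nabla V=P(\Id+E)(\Id+\gamma s\otimes m)$ with $W:=W_{\eps,s}(\nabla V)=\frac1\eps|E|^2+\gamma^2$. If $\eps=0$, take $w=V$, $r=0$ and use (K1). Otherwise write
\[
\nabla V=\tilde F+B,\qquad\tilde F=P(\Id+E+\gamma s\otimes m),\qquad|B|\le|\gamma||E|\le\sqrt\eps\,W.
\]
Where $|\nabla V|>\Lambda$, we have $|\nabla V|\le2|\tilde F|1_{\{|\tilde F|>\Lambda/2\}}+2|B|$. Also
\[
\sum_{j\ge3}2^j\int_{\{|\tilde F|>2^{j-1}\}}|\tilde F|\le4\int_{\{|\tilde F|>4\}}|\tilde F|^2\le C\Wcal .
\]
Let $K\ge1$ be the least integer with $2^K\ge\eps^{-1/4}$. For some $\Lambda=2^j$ with $3\le j\le K+2$ we obtain
\[
\Lambda\int_{\{|\nabla V|>\Lambda\}}|\nabla V|\le C\omega_0\Wcal,\qquad\omega_0:=K^{-1}+\eps^{1/4}.
\]
Take $w$ from (K2) and put $Z=\{w\ne V\}$. Since $|\nabla V|\le C\Lambda$ a.e.\ outside $Z$,
\[
\int_Z\big(1+|\nabla V|+|\nabla w|^2\big)+\int_{U\setminus Z}\big((1+|\nabla V|)|B|+\sqrt\eps\,W\big)\le C\omega_0\Wcal.
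\]
Let $r$ be a large multiple of the respective integrand, and redefine $(P,E,\gamma)=(\Id,0,0)$ on $Z$. Then \eqref{trunc1} and \eqref{trunc2} hold on $Z$. Outside $Z$ they follow from $\det\nabla V=\det(\Id+E)$, from $|\partial_iV|^2\le|\tilde Fe_i|^2+2|\nabla V||B|$, and from $|E|^2+|\gamma||E|\le2\sqrt\eps\,W$. In the same way, $\dist^2(\nabla w,\SO(2))\le(|E|+|\gamma|)^2+r$, so that (K1) gives the last claim.
\end{proof}

Next we solve the problem on a single cross-section.

\begin{lemma}\label{lem:section}
a) For all $\kappa\in\R$ we have $\sup_{\sigma\in\Sigma}\big(M_\sigma\kappa-\frac{\lambda_*}4\int\sigma^2\big)\ge f_\lambda(\kappa)$. Moreover, $\sup_\Sigma M_\sigma=\sup_\Sigma(-M_\sigma)$ equals $\infty$ in {\rm(E)}, and $4$ in {\rm(L)} and {\rm(T)}.

b) Let $\iota=1$ in {\rm(L)} and $\iota=-1$ in {\rm(T)}. There are continuous functions $c(\kappa)$ and $\sigma(\kappa,t)$ with
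\[
p:=\iota\Big(\frac\lambda2\sigma-c+\kappa t\Big)\ge0\ \text{ for }|t|\le1,\qquad\int_{-1}^1\Big(\frac\lambda4\sigma^2+2p\Big)\dd t=f_\lambda(\kappa).
\]
\end{lemma}

\begin{proof}
By dilation and mollification, a) may be tested with any bounded $\sigma$ of zero mean that satisfies the pointwise constraint. In (E) take $\sigma=-2\kappa t$. The substitution $(\sigma(t),c)\mapsto(-\sigma(-t),-c)$ reduces (T) to (L).

In (L), $M_\sigma=-\int t(\sigma+2)$, where $\sigma+2\ge0$ has mass $4$ and may be concentrated near $t=\mp1$. This gives the suprema of $\pm M_\sigma$, and hence a) for $\lambda=0$. Put $c=-(\sqrt{|\kappa|}-\sqrt\lambda)_+^2$. If $\lambda=0$, then b) holds with $\sigma=0$. If $\lambda>0$, let $\sigma=\max\{-2,\frac2\lambda(c-\kappa t)\}$. For $|\kappa|\ge\lambda$, the function $\sigma+2$ is a ramp of slope $2|\kappa|/\lambda$ and width $2\sqrt{\lambda/|\kappa|}$. In all cases $\int\sigma=0$, $p\ge0$ and $(\sigma+2)p=0$. Therefore
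\[
M_\sigma\kappa-\frac\lambda4\int\sigma^2=\int\Big(\frac\lambda4\sigma^2+2p\Big)=\frac\lambda4\int\sigma^2-4c=f_\lambda(\kappa).\qedhere
\]
\end{proof}

\subsection{A building block for the lower bound}

Let $Q=(-1,1)^2$, and fix $k\in C_c^\infty(-1,1)$ with $k\ge0$ and $\int k=1$. Under integrals over $Q$, $k$ means $k(x_1)$ and $\sigma$ means $\sigma(x_2)$. We measure the orientation of a deformed square by a director adapted to the stress profile $\sigma\in\Sigma$:
\[
D_\sigma(V)=-\frac1{M_\sigma}\int_Qk\sigma V\dd x=:|D_\sigma(V)|\,R_\psi e_2 .
\]
For a rigid motion with gradient $R$, the director is $Re_2$. Let $\Wcal=\int_QW_h(\nabla V)$ be small. By Lemma~\ref{lem:trunc} and Poincar\'e's inequality, there is $R\in\SO(2)$, independent of $\sigma$, with
\begin{equation}\label{director}
\|\nabla w-R\|_{L^2}+\|\nabla V-R\|_{L^1}+|D_\sigma(V)-Re_2|+|R_\psi-R|\le C_\sigma\sqrt\Wcal .
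\end{equation}

\begin{lemma}[Moment inequality]\label{lem:moment}
For $\sigma\in\Sigma$ and $\delta>0$ there is $\eta>0$ such that $h\le\eta$ and $\Wcal\le\eta$ imply
\[
\int_Qk\sigma\,\partial_1V\cdot R_\psi e_1\le\frac1{\vartheta_h}\Big(\int_QkW_h(\nabla V)+\delta\Wcal\Big)+h\Big(\frac{\lambda_*}4\int\sigma^2+\delta\Big).
\]
\end{lemma}

\begin{proof}
By frame indifference we may assume $\psi=0$. Apply Lemma~\ref{lem:trunc} and put $G=\nabla w-\Id$ and $\xi=E_{11}+s_1m_1\gamma$. Then $\|G\|^2_{L^2}\le C\Wcal$, and the left-hand side equals $\int k\sigma G_{11}+O(\omega(\eps)\Wcal)$. We insert
\[
|\partial_iw|^2-1=2G_{ii}+|Ge_i|^2,\qquad\det\nabla w-1=\tr G+\det G
\]
into \eqref{trunc1} and \eqref{trunc2} and obtain
\begin{equation}\label{twosided}
\begin{aligned}
2G_{11}&\le2\xi+m_1^2\gamma^2-|Ge_1|^2+r,\\
-2G_{11}&\le-2\xi+m_2^2\gamma^2-|Ge_2|^2+2\det G+3r.
\end{aligned}
\end{equation}

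\textit{Step 1: The regime {\rm(E)}.} By \eqref{twosided}, $\|G_{11}-\xi\|_{L^1}\le C\Wcal$. Since $\xi^2\le\mu W_h(\nabla V)$ and $\vartheta_h\mu=h$, we have $\sigma\xi\le W_h(\nabla V)/\vartheta_h+h\sigma^2/4$. The claim follows because $\vartheta_h\to0$.

\textit{Step 2: The regimes {\rm(L)} and {\rm(T)}.} Suppose that the inequality fails along a sequence with $\tau^2:=\Wcal+h\to0$. Along a subsequence, $G/\tau\weakly\nabla z$ and $\gamma/\tau\weakly\gamma_0$ in $L^2(Q)$, $s_h$ converges, and $s_1m_1/\tau\to a\in\R$, since $\mu\le Ch$.

By \eqref{trunc1} and the boundedness of $P$, we have $|P-\Id|^2\le C(|G|^2+|E|^2+\gamma^2+r)$. Moreover, $|\sym(P-\Id)|\le|P-\Id|^2$ and $\|E\|_{L^2}=o(\tau)$. Hence $\sym G-\gamma\sym(s\otimes m)=o(\tau)$ in $L^1$. As the limit of $s_h$ is a coordinate direction, this yields
\begin{equation}\label{linearized}
\nabla z=\begin{pmatrix}0&b_2(x_2)\\b_1(x_1)&0\end{pmatrix},\qquad(b_1+b_2)^2=\gamma_0^2 .
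\end{equation}

Choose $\chi\in C_c^\infty((-1,1);[0,1])$ equal to one on the support of $\sigma$. Define nonnegative functions of $x_2$ by $(p_1,p_2)=(\chi+\frac\sigma2,\chi)$ in (L) and $(p_1,p_2)=(\chi,\chi-\frac\sigma2)$ in (T). Then $p_1-p_2=\frac\sigma2$ and $p_1m_1^2+p_2m_2^2\le1+o(1)$. Adding the inequalities \eqref{twosided} with the weights $p_1,p_2$ gives
\[
\sigma G_{11}\le\sigma\xi+(1+o(1))\gamma^2+q(G)+Cr,\qquad q(G):=2p_2\det G-p_1|Ge_1|^2-p_2|Ge_2|^2 .
\]
Since $kp_2\in C_c^\infty(Q)$, we may use the distributional continuity of the determinant. With weak lower semicontinuity, \eqref{linearized} and $\int\sigma=0$, we get
\[
\limsup\frac1{\tau^2}\int_Qkq(G)\le\int_Qkq(\nabla z)=-\int_Qk\Big(p_2\gamma_0^2+\frac\sigma2b_1^2\Big)=-\int_Qkp_2\gamma_0^2 .
\]
Finally, $\sigma E_{11}+\gamma^2\le W_h(\nabla V)+\eps\sigma^2/4$ and $\eps-h\lambda=-(s_1m_1)^2+o(h)$. Altogether,
\[
\delta\le\limsup\frac1{\tau^2}\int_Qk\Big(\sigma G_{11}-W_h(\nabla V)-\frac{h\lambda}4\sigma^2\Big)\le\int_Qk\Big(a\sigma\gamma_0-p_2\gamma_0^2-\frac{a^2\sigma^2}4\Big).
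\]
The last integrand is nonpositive, because $p_2=1$ on the support of $\sigma$ in (L), and $a=0$ in (T). This is a contradiction.
\end{proof}

\section{Proof of the main results}

\subsection{The cost of a kink}\label{sec:kink}

We prove a version of Theorem~\ref{theo:kink} in which the end sections need only be almost straight.

\begin{proposition}\label{prop:kink}
There is a universal constant $C$ with the following property. Let $J$ be a bounded interval, and let $V\in W^{1,2}(J\times(0,1);\R^2)$ satisfy $\nabla V\in\Ncal_{e_1}$ a.e. Then, for a.e.\ $x_-<x_+$ in $J$ and all $n_\pm\in\Scal^1$,
\[
\angle(n_-,n_+)\le\int_{x_-}^{x_+}\!\!\int_0^1\big(|\partial_2V|^2-1\big)\dd t\dd x+C\sum_\pm\|\partial_2V(x_\pm,\cdot)-n_\pm\|_{L^2(0,1)} .
\]
\end{proposition}

Theorem~\ref{theo:kink} follows by extending $v$ beyond both ends by rigid motions and scaling the thickness to one.

The proof tracks the chord of each deformed cross-section and the area $A$ between the section and its chord. While the chord has length at least one, its angular velocity is bounded by the energy of the section plus $2A'$. As $V$ need not be injective, shorter chords have to be considered too. We compensate for them by a nonlinear correction of the potential $2A$.

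\begin{proof}
\textit{Step 1: Reduction to one dimension.} The traces $c_0=V(\cdot,0)$ and $c_1=V(\cdot,1)$ are $1$-Lipschitz. Put $d=c_1-c_0$, $\rho=|d|$, and
\[
g(x)=\int_0^1\big(|\partial_2V(x,t)|^2-1\big)\dd t,\qquad A(x)=\frac12\int_0^1\big(V(x,t)-c_0(x)\big)\times\partial_2V(x,t)\dd t .
\]
We have $g\ge0$, since $1=\partial_1V\times\partial_2V\le|\partial_2V|$. Green's formula gives $|U|=\frac12\oint_{\partial U}V\times\mathrm dV$ for almost every axis-parallel rectangle $U$. The horizontal sides may be moved to $t=0$ and $t=1$, because the maps $V(\cdot,t)$ are equi-Lipschitz and converge uniformly to the traces. It follows that $A$ has a Lipschitz representative with
\begin{equation}\label{area}
A'=1-\tfrac12(c_0'+c_1')\times d .
\end{equation}

Fix $x$, and let $z_1(t),z_2(t)$ be the components of $V(x,t)-c_0(x)$ orthogonal and parallel to $d(x)$; any orthonormal frame will do if $d(x)=0$. Then $z_1(0)=z_1(1)=0$ and $\|z_2'\|_{L^2}\ge\rho$. By Poincar\'e's inequality, $|A|=|\int z_1z_2'|\le\frac1\pi\|z_1'\|_{L^2}\|z_2'\|_{L^2}$. Thus
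\[
1+g=\|z_1'\|^2_{L^2}+\|z_2'\|^2_{L^2}\ge2a\pi|A|+(1-a^2)\rho^2\qquad\text{for all }a\in[0,1].
\]
Set $\zeta=\pi|A|/\max\{\rho,1\}$. The choices $a=1$ and $a=\min\{\zeta,1\}/\rho$ give
\begin{equation}\label{gbound}
g\ge(2\zeta-1)_+\ \text{ if }\rho<1,\qquad g\ge\rho^2-1+H(\zeta)\ \text{ if }\rho\ge1,
\end{equation}
where $H(\zeta)=\zeta^2$ for $\zeta\le1$ and $H(\zeta)=2\zeta-1$ for $\zeta\ge1$.

Where $\rho>0$, write locally $d=\rho R_\psi e_2$, $c_0'=R_\psi(p,\hat p)$ and $c_1'=R_\psi(q,\hat q)$. The vectors $(p,\hat p)$ and $(q,\hat q)$ lie in the closed unit disk, and
\begin{equation}\label{kinematics}
\rho\psi'=p-q,\qquad\rho'=\hat q-\hat p,\qquad A'=1-\tfrac12\rho(p+q).
\end{equation}
Our potential is the Lipschitz function
\[
\Phi=2A+\frac{\sign A}\pi\int_0^\zeta\ffi,\qquad\ffi(\zeta)=\begin{cases}2\zeta+\zeta^2&\text{if }\zeta\le1,\\(5-2\zeta)_+&\text{if }\zeta\ge1.\end{cases}
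\]

\textit{Step 2: Long chords.} We claim that
\begin{equation}\label{long}
|\psi'|\le g+\Phi'\qquad\text{a.e.\ on }\{\rho\ge1\}.
\end{equation}
Put $r=\rho-1\ge0$ and $y=1-\frac12|p+q|\in[0,1]$. By \eqref{kinematics} and the concavity of $t\mapsto\sqrt{1-t^2}$,
\[
|\psi'|\le\frac{2y}\rho,\qquad A'\ge\rho y-r,\qquad|\rho'|\le2\sqrt{1-(1-y)^2}\le2\sqrt{2y}.
\]
Furthermore, $\Phi'\ge(2+\frac\ffi\rho)A'-\frac{\ffi\zeta}{\pi\rho}|\rho'|$. Using \eqref{gbound} and $\rho-\frac1\rho\ge r$, we find
\begin{equation}\label{slack}
g+\Phi'-|\psi'|\ge r^2+H+\ffi\Big(y-\frac r\rho\Big)+2ry-\frac{2\ffi\zeta}{\pi\rho}\sqrt{2y}.
\end{equation}

This is nonnegative for $\zeta=0$. For $0<\zeta\le1$, we show that it is nonnegative even with $\pi$ replaced by $3$. We have
\[
\rho^2\Big(r^2+\zeta^2-\frac{\ffi r}\rho\Big)=(\rho r-\zeta)^2+\zeta^2r,\qquad(\ffi+2r)y-\frac{2\ffi\zeta}{3\rho}\sqrt{2y}\ge-\frac{2\ffi^2\zeta^2}{9\rho^2(\ffi+2r)} .
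\]
Since $\ffi\le3\zeta$, it suffices to check, with $z=r/\zeta$, that
\begin{equation}\label{elementary}
(1-\rho z)^2+\zeta z\ge\frac{2\zeta}{3+2z}.
\end{equation}
If $z\ge\frac12$, the term $\zeta z$ alone is large enough. If $z\le\frac12$, then $\rho\le\frac32$, so the left-hand side is at least $\zeta((1-\frac32z)^2+z)$. The right-hand side is at most $\zeta(2-z)/3$. The difference of these bounds is $\zeta(\frac13-\frac53z+\frac94z^2)$, which is positive because $\frac{25}9<3$. This proves \eqref{elementary}.

For $\zeta\ge1$ we have $\ffi\zeta\le\frac{25}8<\pi$. Also $H+\ffi(y-\frac r\rho)\ge1+3(y-\frac r\rho)$, because $0\le3-\ffi\le H-1$ and $y-\frac r\rho\le1$. Hence the right-hand side of \eqref{slack} is at least the expression just treated for $\zeta=1$. This proves \eqref{long}.

\textit{Step 3: Short chords.} Let $I=(x_1,x_2)$ be an interval with $\rho<1$ in $I$ and $\rho=1$ at both ends. We claim that
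\begin{equation}\label{short}
\Theta:=\angle(d(x_1),d(x_2))\le\int_I(g+\Phi').
\end{equation}
Put $S=(|d'|^2-(d\cdot d')^2)^{1/2}$, so that $S^2=\rho^2\psi'^2+(1-\rho^2)\rho'^2$ where $\rho>0$. Then
\begin{equation}\label{speed}
S\le2\qquad\text{and}\qquad S\le2A'\qquad\text{a.e.\ in }I.
\end{equation}
The first bound is clear, and by \eqref{area} so is the second where $\rho=0$. Elsewhere, note that the vectors $(\rho\pm\cos\alpha,\mp\sqrt{1-\rho^2}\sin\alpha)$ have lengths $1\pm\rho\cos\alpha$. Multiplying them by $(p,\hat p)$ and $(q,\hat q)$, respectively, and adding gives
\[
\rho(p+q)+\rho\psi'\cos\alpha+\sqrt{1-\rho^2}\,\rho'\sin\alpha\le2 .
\]
Maximizing over $\alpha$ yields $S\le2A'$.

Next we estimate $l=\int_IS$ by the classical Clairaut argument. Let $b=\min_{\bar I}\rho$. By the Cauchy--Schwarz inequality, $S\ge b|\psi'|+\rho^{-1}\sqrt{(1-\rho^2)(\rho^2-b^2)}\,|\rho'|$ where $\rho>0$. Therefore
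\begin{equation}\label{clairaut}
l\ge b\Theta+2\int_b^1\frac{\sqrt{(1-\rho^2)(\rho^2-b^2)}}\rho\dd\rho=b\Theta+\frac\pi2(1-b)^2\ge\Theta-\frac{\Theta^2}{2\pi}.
\end{equation}

It remains to recover the deficit $\Theta^2/(2\pi)$. The function $\tilde\ffi(\zeta)=\min\{4,\ffi(\zeta)+(2\zeta-1)_+\}$ is nondecreasing and equals $4$ for $\zeta\ge1$. Let $N(\zeta)=\int_0^\zeta\tilde\ffi$. By \eqref{speed}, $A$ is nondecreasing on $I$, and the image of the measure $S\dd x$ under $\zeta=\pi|A|$ has density at most $4/\pi$. Its mass is $l$. Since $\Phi'=(2+\ffi)A'$ on $I$, \eqref{gbound} and \eqref{speed} give
\begin{equation}\label{bathtub}
\int_I(g+\Phi')\ge\int_I\Big(1+\frac12\tilde\ffi(\zeta)\Big)S\ge l+\frac2\pi N\Big(\frac{\pi l}4\Big).
\end{equation}
Put $\beta=\Theta/2\in[0,\frac\pi2]$. In view of \eqref{clairaut} and \eqref{bathtub}, the claim \eqref{short} follows from
\[
N\big(\tfrac12\beta(\pi-\beta)\big)\ge\beta^2 .
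\]
For $\beta\le1$, the left-hand side is at least $N(\beta)\ge\beta^2$. For $\beta\ge1$, the argument of $N$ exceeds one, and $N(\zeta)=4\zeta-\frac{29}{12}$ for $\zeta\ge1$. The inequality then reads $2\pi\beta-3\beta^2\ge\frac{29}{12}$. It holds on $[1,\frac\pi2]$ by concavity, because $2\pi-3$ and $\pi^2/4$ both exceed $\frac{29}{12}$.

\textit{Step 4: Conclusion.} Suppose first that $\rho(x_\pm)\ge1$. Consider $d/\rho$ on $\{\rho\ge1\}\cap[x_-,x_+]$, and interpolate by shortest arcs of $\Scal^1$ across the complementary intervals. This gives a Lipschitz path in $\Scal^1$ whose length is controlled by \eqref{long} and \eqref{short}. Hence
\begin{equation}\label{total}
\angle(d(x_-),d(x_+))\le\int_{x_-}^{x_+}g+\Phi(x_+)-\Phi(x_-).
\end{equation}
In general, let $\delta$ be the sum of the two norms in the statement. We may assume that $\delta$ is small, as angles are at most $\pi$. Then $|d(x_\pm)-n_\pm|+|A(x_\pm)|\le C\delta$. If $\rho<1$ at one of the ends, we prolong $(d,A,g)$ beyond that end: we move $d$ radially with speed $2$ until $\rho=1$, and set $A'=1$ and $g=0$. Since $|A|\le C\delta$ there, \eqref{gbound} and \eqref{speed} remain valid, and they are all that \eqref{short} requires. So \eqref{total} holds on the prolonged interval, with $|\Phi|\le C\delta$ at its ends.
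\end{proof}

\subsection{The $\Gamma$-limits}\label{sec:gamma}

\begin{proof}[Proof of Theorem~\ref{theo:main} and of the bounds in Theorem~\ref{theo:transversal}]\

\textit{Step 1: Compactness.} Let $\Ecal_h(v_h)\le Ch^2\vartheta_h$, and let the rescaled maps $u_h$ have zero mean. Along a subsequence, the measures
\[
\nu_h(J)=\frac1{h^2\vartheta_h}\int_{J\times(-h,h)}W_h(\nabla v_h)
\]
converge weakly-$*$ on $(0,L)$ to a finite measure $\nu$. For $y\in(h,L-h)$ define
\[
V_h^y(x)=\frac1hv_h(ye_1+hx),\qquad\Wcal_h(y)=\int_QW_h(\nabla V_h^y)=\vartheta_h\nu_h((y-h,y+h)).
\]
Note that $\Wcal_h(y)\to0$ unless $y$ is an atom of $\nu$.

Given $\sigma\in\Sigma$ and $\delta\in(0,\frac12)$, take $\eta$ from Lemma~\ref{lem:moment}, so small that $C_\sigma\sqrt\eta\le\delta$ in \eqref{director}. Call an interval $[a,b]$ \emph{good} if $\Wcal_h\le\eta$ on it. On a good interval, $D_\sigma(V_h^y)$ has a smooth angle $\psi_h^\sigma(y)$, and differentiation in $y$ gives
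\[
hM_\sigma|D_\sigma(V_h^y)|\,(\psi_h^\sigma)'(y)=\int_Qk\sigma\,\partial_1V_h^y\cdot R_{\psi_h^\sigma(y)}e_1 .
\]
We apply Lemma~\ref{lem:moment} and integrate in $y$. For small $h$ this yields
\begin{equation}\label{good}
(1-\delta)\int_a^b\big(M_\sigma(\psi_h^\sigma)'\big)_+\le(1+2\delta)\nu_h((a-h,b+h))+(b-a)\Big(\frac{\lambda_*}4\int\sigma^2+\delta\Big).
\end{equation}
Let $X_\eta$ be the finite set $\{y:\nu(\{y\})\ge\eta\}$ in (L) and (T), and $X_\eta=\emptyset$ in (E). Every compact interval in $(0,L)\setminus X_\eta$ is good for small $h$.

Fix $\sigma_0\in\Sigma$ with $|\sigma_0|\le2$, and $\eta_0$ suitable for $\pm\sigma_0$ and $\delta=\frac14$. The profiles $\pm\sigma_0$ have the same director, so \eqref{good} bounds the variation of $\psi_h^{\sigma_0}$. By Helly's theorem, up to a subsequence and to multiples of $2\pi$, these angles converge pointwise on $(0,L)\setminus X_{\eta_0}$ to a function $\theta$ of bounded variation.

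By \eqref{director} and dominated convergence, $\int_J\int_Q|\nabla V_h^y-R_{\theta(y)}|\dd x\dd y\to0$ for compact $J\subset(0,L)\setminus X_{\eta_0}$. Hence $\nabla^hu_h=(\partial_1u_h\,|\,\frac1h\partial_2u_h)\to R_\theta$ in measure. This sequence is equi-integrable, because $|F|\le C(1+W_h(F))$ and $\int_\Omega W_h(\nabla^hu_h)\to0$. Therefore $u_h\to u$ in $W^{1,1}$, with $u\in\Bcal$ and $u'=R_\theta e_1$. The function $\theta$ differs from the angle used in the definition of $\Ical_\lambda$ by a step function with values in $2\pi\Z$.

\medskip
\textit{Step 2: Lower bound away from corners.} We may pass to a subsequence that realizes the lower limit of the scaled energies. It then suffices to bound $\nu((0,L))$ from below.

Let $[a,b]\subset(0,L)\setminus(X_\eta\cup X_{\eta_0})$, where $a,b$ are not atoms of $\nu$. By \eqref{director}, the continuous function $\psi_h^\sigma-\psi_h^{\sigma_0}$ stays within $\frac\pi2$ of $2\pi\Z$ on $[a,b]$, and its distance from $2\pi\Z$ tends to zero at $a$ and $b$. Thus $\psi_h^\sigma(b)-\psi_h^\sigma(a)\to\theta(b)-\theta(a)$. Now \eqref{good} gives
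\[
(1-\delta)M_\sigma D\theta\le(1+2\delta)\nu+\Big(\frac{\lambda_*}4\int\sigma^2+\delta\Big)\Lcal^1\qquad\text{on }(0,L)\setminus(X_\eta\cup X_{\eta_0}).
\]
We compare the absolutely continuous parts and the Cantor parts, let $\delta\to0$, and take the supremum over a countable $L^2$-dense subset of $\Sigma$. By Lemma~\ref{lem:section}\,a),
\[
\frac{\mathrm d\nu}{\mathrm d\Lcal^1}\ge f_\lambda(\theta')\quad\text{a.e.},\qquad\nu\ge4|D^c\theta| .
\]
In (E) no points are excluded and $M_\sigma$ is arbitrary, so $D^s\theta=0$. This proves the lower bounds in (E) and (T).

\medskip
\textit{Step 3: Lower bound at corners in {\rm(L)}.} It remains to show that
\begin{equation}\label{corner}
\nu(\{y_0\})\ge4\angle\big(u'(y_0-),u'(y_0+)\big)\qquad\text{for all }y_0\in(0,L).
\end{equation}
Fix $\delta\in(0,\frac12)$, profiles $\sigma_\pm\in\Sigma$ with $\pm M_{\sigma_\pm}\ge4-\delta$, and $\eta$ suitable for both. Let $a<y_0<b$, where $a,b$ are not atoms of $\nu$, and let $Y_h=\{y\in[a,b]:\Wcal_h(y)>\eta\}$. A $2h$-separated subset of $Y_h$ has at most $C/\eta$ elements. Along a subsequence, we can therefore find $n\ge0$, $K_0>0$ and points $y_h^1,\dots,y_h^n\in Y_h$ such that
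\[
Y_h\subset\bigcup_i(y_h^i-K_0h,y_h^i+K_0h),\qquad|y_h^i-y_h^j|/h\to\infty\quad\text{for }i\ne j.
\]
These points accumulate only at atoms of $\nu$, and so stay away from $a$ and $b$.

Up to constants and a subsequence, the maps $V_h^{y_h^i}$ converge to a limit $V^i$ in $L^1(U_K)$ for each $U_K=(-K,K)\times(-1,1)$. Apply Lemma~\ref{lem:trunc} on $U_K$. The fields $\nabla w$ and $P(\Id+\gamma s\otimes m)\in\Mcal_{s_h}$ are bounded in $L^2$, and by \eqref{trunc1} both converge weakly to $\nabla V^i$. Moreover, $\det\nabla w\to1$ in $L^1$. The distributional continuity of the determinant and convexity imply
\begin{equation}\label{blowup}
\nabla V^i\in\Ncal_{e_1}\ \text{ a.e.},\qquad\int_{U_K}\big(|\partial_2V^i|^2-1\big)\le\liminf_{h\to0}\nu_h((y_h^i-Kh,y_h^i+Kh)).
\end{equation}
In particular, $V^i$ has finite energy on $\R\times(-1,1)$.

Up to a rotation, each $F\in\Ncal_{e_1}$ has the form $\left(\begin{smallmatrix}\beta&\gamma\\0&1/\beta\end{smallmatrix}\right)$ with $0<\beta\le1$, so that $\dist^2(F,\SO(2))\le2(|Fe_2|^2-1)$. By (K1), there are rotations $R^i_{\pm K}$ such that $\|\nabla V^i-R^i_{\pm K}\|_{L^2(\{K-2<\pm x_1<K+1\})}\to0$ as $K\to\infty$. We apply Proposition~\ref{prop:kink}, scaled to thickness two, with suitable sections $\pm x_\pm\in(K-2,K-1)$, and obtain
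\begin{equation}\label{core}
4\angle(R^i_{-K}e_2,R^i_Ke_2)\le\int_{U_{K-1}}\big(|\partial_2V^i|^2-1\big)+o(1).
\end{equation}
Here and below, $o(1)$ refers to letting first $h\to0$ and then $K\to\infty$. At the points $y_h^i\pm Kh$, both directors $D_{\sigma_+}$ and $D_{\sigma_-}$ equal $R^i_{\pm K}e_2+o(1)$.

For $K>K_0$, the $n+1$ components $[a',b']$ of $[a,b]\setminus\bigcup_i(y_h^i-Kh,y_h^i+Kh)$ are good. As in Step~2, the increments of $\psi_h^{\sigma_+}$ and $\psi_h^{\sigma_-}$ over such a component differ by $o(1)$. So \eqref{good}, used for both profiles, gives
\[
(1-\delta)(4-\delta)\big|\psi_h^{\sigma_+}(b')-\psi_h^{\sigma_+}(a')\big|\le(1+2\delta)\nu_h((a'-h,b'+h))+C_\delta(b'-a')+o(1).
\]
The intervals $(a'-h,b'+h)$ and $(y_h^i-(K-1)h,y_h^i+(K-1)h)$ are pairwise disjoint. We add these estimates to \eqref{core}, and use \eqref{blowup} and the triangle inequality on $\Scal^1$. The result is
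\[
(1-\delta)(4-\delta)\angle(R_{\theta(a)}e_2,R_{\theta(b)}e_2)\le(1+2\delta)\nu([a,b])+C_\delta(b-a).
\]
Letting $a,b\to y_0$ and then $\delta\to0$ proves \eqref{corner}.

\medskip
\textit{Step 4: Upper bound, reduction to smooth curves.} Let $\Ical_\lambda(u)<\infty$. Extend the angle $\theta$ of $u$ by constants and mollify it. The function $f_\lambda$ is convex with $f_\lambda(0)=0$, and it is $4$-Lipschitz if $\lambda<\infty$. By Jensen's inequality, the mollification does not increase $\Ical_\lambda$. Since the upper $\Gamma$-limit is lower semicontinuous, we may assume that $u$ is defined on $\R$ and that $\kappa=\theta'\in C_c^\infty(\R)$. It also suffices to construct a recovery sequence along a subsequence of any given sequence $h\to0$. The sequences below converge uniformly after rescaling.

\medskip
\textit{Step 5: Upper bound in {\rm(L)} and {\rm(T)}.} Let $\delta>0$. Approximate the functions of Lemma~\ref{lem:section}\,b) uniformly, and shift $c$ slightly. This gives $c\in C^\infty(\R)$ and $\sigma\in C^\infty(\R^2)$ with
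\[
p(x,t):=\iota\Big(\frac\lambda2\sigma(x,t)-c(x)+\kappa(x)t\Big)>0\ \text{ on }\overline\Omega,\qquad\int_\Omega\Big(\frac\lambda4\sigma^2+2p\Big)\le\Ical_\lambda(u)+\delta .
\]
Let $\hat c'=c$, $\partial_t\sigma_1=\sigma$ and $\partial_t\sigma_2=\sigma_1$. With $(x,t)=(y_1,y_2/h)$, we define $v_h=\Psi_3\circ\Psi_2\circ\Psi_1$ as follows.
\begin{itemize}
\item $\Psi_1(y)=\big(y_1,\,y_2+\frac12h\eps\sigma_1(x,t)\big)$.
\item In the variables $(x,t)$, $\Psi_2$ is the time-one map of the field $(\partial_tK,-\partial_xK)$. Here $K=h\hat c(x)t+\frac12hs_1m_1\sigma_2(x,t)$, cut off outside a neighborhood of $\overline\Omega$.
\item $\Psi_3(y)=u(y_1)+\varrho(y)R_{\theta(y_1)}e_2$, where $\varrho=y_2+O(y_2^2)$ solves $\varrho-\frac12\kappa(y_1)\varrho^2=y_2$.
\end{itemize}
The maps $\Psi_2$ and $\Psi_3$ preserve area exactly; such flows and reparametrizations are familiar from incompressible elasticity \cite{CoD09,JeS20}. Hence $\det\nabla v_h=1+\frac\eps2\sigma$.

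In the variables $(x,t)$ we have $\Psi_2=\mathrm{id}+(\partial_tK,-\partial_xK)+O(h^2)$ in $C^1$. Recall that $\eps=O(h)$, and put $\bar\gamma=\frac12s_1m_1\sigma=O(\sqrt h)$. With $R$ the rotation occurring in $\Psi_3$, the chain rule gives, uniformly on $\overline{\Omega_h}$,
\[
\nabla v_h=R\begin{pmatrix}1+h(c-\kappa t)+o(h)&\bar\gamma+O(h)\\o(h)&1-h(c-\kappa t)+\frac\eps2\sigma+o(h)\end{pmatrix}.
\]
Set $\Fe=R\diag(1+\frac\eps2\sigma,1)$ and $\Fp=\Fe^{-1}\nabla v_h$. Then $\det\Fp=1$, and with $\xi=h(c-\kappa t)-\frac\eps2\sigma$,
\[
\Fp=\begin{pmatrix}1+\xi+o(h)&\bar\gamma+O(h)\\o(h)&1-\xi+o(h)\end{pmatrix}.
\]
In (L), $s_2=O(\sqrt h)$ and $|\Fp s|^2=1+2\xi+2s_1s_2\bar\gamma+o(h)$. In (T), $\bar\gamma=0$ and $|\Fp s|^2=1-2\xi+o(h)$. Since $\mu=\lambda h+o(h)$ and $|\Fp|^2=2+\bar\gamma^2+o(h)$, we obtain in both cases
\[
|\Fp s|^2=1-2hp+o(h)<1,\qquad|\Fp m|^2-1=\bar\gamma^2+2hp+o(h).
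\]
Consequently,
\[
\frac1\eps\dist^2(\Fe,\SO(2))+|\Fp m|^2-1=\frac\mu4\sigma^2+2hp+o(h)=h\Big(\frac\lambda4\sigma^2+2p+o(1)\Big).
\]
Lemma~\ref{lem:relax} provides maps within uniform distance $h$ of $v_h$ whose energy is at most $h^2(\Ical_\lambda(u)+\delta+o(1))$. It remains to let $\delta\to0$.

\medskip
\textit{Step 6: Upper bound in {\rm(E)}.} We produce a fraction $\beta_h$ of the curvature by slip and the rest elastically. Assume that $(s_1s_2)^2/\mu$ converges to some $\beta\in[0,1]$. Put $\beta_h=(s_1s_2)^2/\mu$ if $\beta>0$, and $\beta_h=0$ otherwise. Let $\bar u(x)=\int_0^xR_{\beta_h\theta}e_1$. If $\beta=0$, let $\bar v_h$ be the identity.

If $\beta>0$, then $h/(s_1s_2)^2\to0$. In this case we map the slip lines to parallel curves, as in the kinematics of Pipkin and Rogers \cite{PiR71}. Define
\begin{gather*}
Y(x,q)=xe_1+qm+\phi(x,q)s,\qquad Z(x,q)=\bar u(x)+qR_{\beta_h\theta(x)}m,\\
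\phi(x,q)=-\frac{\beta_h}{s_2}\int_0^q\tilde q\,\kappa\Big(x-\frac{q-\tilde q}{s_2}\Big)\dd\tilde q .
\end{gather*}
Then $\partial_x\phi+s_2\partial_q\phi=-\beta_hq\kappa$, which gives
\[
\nabla Z=R_{\beta_h\theta}(\Id-\partial_q\phi\,s\otimes m)\nabla Y .
\]
Substitute $q=ht/s_1$. As a function of $(x,t)\in[-1,L+1]\times[-2,2]$, $\phi$ is of order $h^2/(s_1^2|s_2|)$ in $C^1$. So $(x,t)\mapsto(Y_1,Y_2/h)$ converges to the identity in $C^1$. Thus $\bar v_h=Z\circ Y^{-1}$ is well defined and smooth on $\overline{\Omega_h}$, and $\nabla\bar v_h\in\Mcal_s$ with slip
\[
\gamma=-\partial_q\phi=\frac{\beta_hh}{s_1s_2}\big(\kappa(x)t+o(1)\big).
\]

In both cases, local normal coordinates along $\bar u$ give smooth functions $\tilde x=y_1+o(1)$ and $\varrho=y_2+o(h)$ with $\bar v_h=\bar u(\tilde x)+\varrho R_{\beta_h\theta(\tilde x)}e_2$. For $\beta>0$ this uses $\varrho=qs_1+O(q^2)$ and $q^2=o(h)$. Set $v_h=u(\tilde x)+\varrho R_{\theta(\tilde x)}e_2$. Then $\nabla v_h=\Fe\nabla\bar v_h$, where $\det\Fe>0$ and the singular values of $\Fe$ are $1$ and $(1-\kappa\varrho)/(1-\beta_h\kappa\varrho)$. If $\eps=0$ and $h$ is small, then $\beta_h=1$ and $\Fe=\Id$. We conclude that
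\[
\Ecal_h(v_h)\le h^3\Big(\frac{\beta_h^2}{(s_1s_2)^2}+\frac{(1-\beta_h)^2}\eps\Big)\Big(\frac23\int_0^L\kappa^2+o(1)\Big)=\frac{h^3}\mu\big(\Ical_\infty(u)+o(1)\big),
\]
where fractions with vanishing numerator are omitted.
\end{proof}

\subsection{Corners for transversal slip and the compressed strip}\label{sec:corners}

\begin{proof}[Proof of the last assertion of Theorem~\ref{theo:transversal}]
In the strip $\R\times(0,1)$, let $T$ be the triangle with vertices $0$, $e_2$ and $(\sqrt3,1)$. For small $\alpha>0$ put $\beta=\frac\pi3+\frac\alpha2$ and $a=\sqrt3/(2\sin\beta)<1$. Define $F$ by
\[
Fe_2=ae_2,\qquad F(\sqrt3,1)=2(\sin\beta,\cos\beta).
\]
Then $\det F=1$. Deform $T$ by $F$ and the part of the strip to its right by $R_{-\alpha/2}$, and extend by mirror symmetry to $x_1<0$. The resulting map is continuous and turns the strip by $\alpha$. By (K3), we can modify it in the two triangles so that its gradient lies in $\Mcal_{e_2}$ and its energy is arbitrarily close to
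\[
\sqrt3\big(|Fe_1|^2-1\big)=\frac{1+a^2-4a\cos\beta}{\sqrt3}=\alpha-\frac{\alpha^2}{6\sqrt3}+O(\alpha^3).
\]
For a corner of angle $\Theta\in(0,\pi]$, fix a large integer $n$. Concatenate $n$ such kinks, or their mirror images, with $\alpha=\Theta/n$, and scale to thickness $2h$. As $W_{\eps,s}\le W_{0,s}$, the upper $\Gamma$-limit at $u$ is strictly less than $4\Theta=\Ical_\lambda(u)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compression}]
Let $0<\ell'<\ell$. Two segments of length $L/2$ with turning angle $2\arccos\ell'$ have their ends at distance $\ell'L$. The maps of Steps~4 and~5 approximate this curve uniformly, and so are eventually admissible. Letting $\ell'\to\ell$ gives the upper bound.

Conversely, the constraint passes to $W^{1,1}$-limits, so every limit $u\in\Bcal$ satisfies $|u(L)-u(0)|\le\ell L$. We use a classical chord estimate. Suppose that $\Theta:=|D\theta|((0,L))\le2\arccos\ell<\pi$. After a rotation, $|\theta|\le\Theta/2$, and hence
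\[
\ell L\ge|u(L)-u(0)|\ge\int_0^L\cos\theta\ge L\cos\frac\Theta2\ge\ell L .
\]
Equality holds throughout. Thus $\Theta=2\arccos\ell$, $\theta=\pm\Theta/2$ a.e., and $\int_0^L\sin\theta=0$. This means that $\theta$ has a single jump, located at $L/2$. The claims now follow from the compactness and the lower bound in Theorem~\ref{theo:main}\,b) with $\lambda=0$.
\end{proof}

\end{document}
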